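\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\title{Schwartz-Zippel Bounds with Optimal Degree Dependence,\\ and Products of Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\C^2\times\C^2$ be defined by polynomials of bidegree at most $(d_1,d_2)$, and suppose that $X$ contains no product of two curves. We show that finite sets $P,Q\subset\C^2$ satisfy
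\[|X\cap(P\times Q)|=O\big((d_1d_2|P||Q|)^{2/3}+d_2^2|P|+d_1^2|Q|\big),\]
with an absolute constant. Together with the trivial bound $|P||Q|$, this is tight for all values of the four parameters. It sharpens a theorem of Mojarrad, Pham, Valculescu, and de Zeeuw, as well as its recent $\eps$-free version by Le.

The planar bound is the first case of a theorem for $\C^D\times\C^E$, which gives over $\C$ the exponents that Fox, Pach, Sheffer, Suk, and Zahl found over $\R$, with no $\eps$ and with explicit dependence on the degrees. We deduce a bound whose exponent depends only on the dimension of $X$, and bounds on repeated and distinct values of polynomials. The proof is algebraic and uses no partitioning of space into cells.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Schwartz-Zippel lemma, a plane curve of degree $d$ contains at most $dn$ points of a product $A\times B$, where $A,B\subset\C$ have size $n$. This estimate has the right dependence on both $n$ and $d$. Mojarrad, Pham, Valculescu, and de Zeeuw \cite{MPVZ} studied the analogous quantity
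\[|X\cap(P\times Q)|\]
for a variety $X\subset\C^4$ and finite sets $P,Q\subset\C^2$. We determine its maximum up to an absolute constant, and we extend the upper bound to $P\subset\C^D$ and $Q\subset\C^E$. Some varieties have to be excluded, because they contain arbitrarily large products.

\begin{definition}
A variety\footnote{Varieties are affine and may be reducible. The degree of a variety is the sum of the degrees of its components, and $Z(\cdot)$ denotes a common zero set. Subscripts in $O(\cdot)$ and $\Omega(\cdot)$ list everything on which the constant depends.} $X\subset\C^D\times\C^E$ is \emph{Cartesian} if it contains $V\times Y$ for some varieties $V\subset\C^D$ and $Y\subset\C^E$ of positive dimension.

A polynomial $F(x,y)$, with $x\in\C^D$ and $y\in\C^E$, has \emph{bidegree at most $(d_1,d_2)$} if its degree is at most $d_1$ in $x$ and at most $d_2$ in $y$. For positive integers $d_1,d_2$, we say that $X$ has \emph{type $(d_1,d_2)$} if it is the common zero set of some such polynomials.
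\end{definition}

For $D=E=2$ this notion of Cartesian agrees with the one in \cite{MPVZ}, by \cite[Theorem 2.2]{MPVZ}. A variety of degree $d$ has type $(d,d)$; see \cite{He}.

For a non-Cartesian $X\subset\C^4$ of degree $d$, the bounds in \cite{MPVZ} are $O_d(|P|+|Q|)$ when $\dim X\le2$, and
\[O_{d,\eps}\big(|P|^{2/3+\eps}|Q|^{2/3}+|P|+|Q|\big)\]
when $\dim X=3$. The second bound rests on an incidence theorem of Sheffer, Szab\'o, and Zahl \cite{SSZ}, which is the source of the $\eps$ and leaves the dependence on $d$ unspecified. Recently, Lewko \cite{Lw} and Miao and Xie \cite{MX} found algebraic proofs of the Szemer\'edi-Trotter theorem \cite{ST}, and Le \cite{Le} extended Lewko's method to remove the $\eps$. The constant in \cite[Theorem 1.1]{Le} is $O(M^2d^{13})$ when the incidence graph contains no $K_{M,M}$. Our first theorem gives the true dependence on the degree.

\begin{theorem}\label{thm:plane}
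Let $X\subset\C^2\times\C^2$ have type $(d_1,d_2)$, and let $P,Q\subset\C^2$ be finite. If $X$ is not Cartesian, then
\[|X\cap(P\times Q)|=O\big((d_1d_2|P||Q|)^{2/3}+d_2^2|P|+d_1^2|Q|\big).\]
\end{theorem}

For degree $d$ and sets of size $n$, this and the trivial bound give $O((dn)^{4/3})$, the two-dimensional counterpart of the bound $dn$ above. Theorem \ref{thm:plane} is the case $D=E=2$ of our second theorem.

\begin{theorem}\label{thm:general}
Let $D,E\ge2$, let $X\subset\C^D\times\C^E$ have type $(d_1,d_2)$, and let $P\subset\C^D$ and $Q\subset\C^E$ be finite. Set
\[u=d_1^D,\qquad w=d_2^E,\qquad \alpha=\frac{E(D-1)}{DE-1},\qquad\beta=\frac{D(E-1)}{DE-1}.\]
If $X$ is not Cartesian, then
\[|X\cap(P\times Q)|=O_{D,E}\big(u^{1-\alpha}w^{1-\beta}|P|^\alpha|Q|^\beta+w|P|+u|Q|\big).\]
The bound also holds for Cartesian $X$, provided that $X$ contains no product $I\times J$ with $I\subset P$, $J\subset Q$, $|I|>d_1$, and $|J|>d_2$.
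\end{theorem}

Since $d_1$ and $d_2$ may be increased, the last sentence covers every $K_{M,M}$-free incidence graph, for instance that of points and hyperplanes or of points and spheres in $\C^D$.

Over $\R$, the exponents $\alpha,\beta$ were obtained with an $\eps$ by Fox, Pach, Sheffer, Suk, and Zahl \cite{FPSSZ}. Tidor and Yu \cite{TY}, building on Walsh \cite{Wa}, removed the $\eps$ and made the dependence on the degree polynomial. For $D=E$ and sets of size $n$, applying these results to $\C^D=\R^{2D}$ gives $n^{2-2/(2D+1)}$, whereas Theorem \ref{thm:general} gives $n^{2-2/(D+1)}$. Over $\C$, the latter exponent is stated with an $\eps$, and with an unspecified constant, by Do\u{g}an, Erg\"ur, Mundo, and Tsigaridas \cite{DEMT}. We discuss their statement for $D\ne E$ in Section \ref{sec:discussion}.

Our third theorem places the two exponents $1$ and $4/3$ of \cite{MPVZ} in a sequence that does not depend on the ambient space.

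\begin{theorem}\label{thm:dimension}
Let $\delta\ge2$, let $X\subset\C^D\times\C^E$ have degree $d$ and dimension at most $\delta$, and let $P\subset\C^D$ and $Q\subset\C^E$ have size at most $n$. If $X$ is not Cartesian, then
\[|X\cap(P\times Q)|=O_{D,E,d}\big(n^{\gamma(\delta)}\big),\qquad\text{where}\quad\gamma(\delta)=2-\frac{\delta-1}{\lfloor(\delta+1)^2/4\rfloor-1}.\]
\end{theorem}

The values for $\delta=2,3,4,5$ are $1$, $4/3$, $7/5$, $3/2$.

The proofs use polynomials $S(x,y)$ that vanish to high order in $x$ at every incidence. If the degree in $y$ is small, then $S$ is forced to vanish on positive-dimensional varieties through the incidences. Separate degrees for points and parameters, combined with high-order vanishing, are the basis of \cite{Lw,MX}; see also Yu's exposition \cite{Yu}. Those papers and \cite{Le} construct one polynomial and differentiate it along the curves. We work with the whole space of such polynomials, and compare its codimension with the degree of its common zero set. Only ordinary partial derivatives are needed, so singular and reducible fibers need no separate treatment. To find components of high multiplicity, we borrow the pigeonhole argument from Faltings's product theorem \cite{Fa}.

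\paragraph{Constructions.}
Fix positive integers $d_1,d_2,m,n$, and consider
\[F=x_1^{d_1}y_1^{d_2}+y_2^{d_2}-x_2^{d_1}.\]
This polynomial vanishes exactly when the point $(x_1^{d_1},x_2^{d_1})$ lies on the line with slope $y_1^{d_2}$ and intercept $y_2^{d_2}$. The power maps have finite fibers and two lines share at most one point, so $Z(F)$ is not Cartesian.

Suppose that $m\ge d_1^2$ and $n\ge d_2^2$, and put $m_0=\lfloor m/d_1^2\rfloor$ and $n_0=\lfloor n/d_2^2\rfloor$. The standard examples for the Szemer\'edi-Trotter theorem (see \cite{El}) give $m_0$ points and $n_0$ lines with $\Omega((m_0n_0)^{2/3}+m_0+n_0)$ incidences. After a generic affine transformation, no line is vertical, and all coordinates, slopes, and intercepts are nonzero. Each point then has $d_1^2$ preimages and each line has $d_2^2$. Taking all preimages, and adding arbitrary points to reach $|P|=m$ and $|Q|=n$, we get
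\[|Z(F)\cap(P\times Q)|=\Omega\big((d_1d_2mn)^{2/3}+d_2^2m+d_1^2n\big).\]
If $m<d_1^2$, we choose $P$ among the preimages of one point, and $Q$ among the preimages of lines through it. Then $F$ vanishes on all of $P\times Q$. The case $n<d_2^2$ is symmetric. Thus the minimum of $mn$ and the bound in Theorem \ref{thm:plane} is always attained, up to an absolute constant.

\paragraph{Outline.}
Section \ref{sec:hilbert} bounds the zero set of a space of polynomials in terms of its codimension. Section \ref{sec:scale} uses this to count the incidences at one scale, and Section \ref{sec:proofs} sums over the scales to prove the three theorems. Section \ref{sec:values} concerns values of polynomials, and Section \ref{sec:discussion} describes what remains open.

\section{Hilbert functions and multiplicities}\label{sec:hilbert}

From now on $N=D+E$, and $A\lesssim B$ means $A=O_{D,E}(B)$. For $Z\subset\C^D\times\C^E$ we write
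\[Z_p=\{y:(p,y)\in Z\},\qquad Z^q=\{x:(x,q)\in Z\},\]
and we let $\pi(Z)$ be the Zariski closure of the projection of $Z$ to $\C^E$.

\subsection{Degrees}

Let $a,b$ be positive integers. For an irreducible $Z\subset\C^D\times\C^E$, let $\deg_{a,b}Z$ be its degree in the Segre-Veronese embedding given by the monomials of bidegree at most $(a,b)$. By Bertini's theorem, $\dim Z$ generic polynomials of this bidegree cut $Z$ transversally in $\deg_{a,b}Z$ points, and these points lie in any prescribed dense open subset of $Z$. For an irreducible $V$ in $\C^D$ or $\C^E$, put $\deg_aV=a^{\dim V}\deg V$. Both degrees are extended to reducible varieties by summing over the components. For a set $T$ in $\C^D$ or $\C^E$, let $h_T(a)$ be the dimension of the space of functions on $T$ given by polynomials of degree at most $a$.

We use four standard facts (see \cite{Ha,He}).
\begin{itemize}
\item[(D1)] If $Z$ is irreducible, then $\deg_{ja,jb}Z=j^{\dim Z}\deg_{a,b}Z$. Also, $\deg_{a,b}(\{p\}\times Y)=\deg_bY$.
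\item[(D2)] If $Z'$ has type $(a,b)$, then $\deg_{a,b}(Z\cap Z')\le\deg_{a,b}Z$. Likewise $\deg_a(V\cap V')\le\deg_aV$ if $V'$ is defined by polynomials of degree at most $a$.
\item[(D3)] If $V$ is irreducible, and $f$ has degree at most $d$ and does not vanish identically on $V$, then $\deg_a(V\cap Z(f))\le(d/a)\deg_aV$.
\item[(D4)] We have $h_V(a)\lesssim\deg_aV$.
\end{itemize}
Facts (D2) and (D3) are forms of B\'ezout's inequality; in (D2) we intersect with a linear subspace in the embedding. Fact (D4) holds because an irreducible projective variety of dimension $e$ and degree $\Delta$ spans a projective space of dimension less than $\Delta+e$.

\subsection{Isolated zeros}

Give the variables of $R=\C[z_1,\dots,z_\ell]$ positive weights, and let $R_\lambda$ be the span of the monomials of weight at most $\lambda$. For an ideal $J$, let $h_J(\lambda)$ be the dimension of the image of $R_\lambda$ in $R/J$. If all weights equal one and $J$ is the ideal of $T$, then $h_J=h_T$.

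\begin{lemma}\label{lem:monomial}
Let $J,J'$ be ideals and $j$ a positive integer, with $f^j\in J'$ for all $f\in J$. Then $h_{J'}(j\lambda)\le j^\ell h_J(\lambda)$.
\end{lemma}
\begin{proof}
Order the monomials by weight, breaking ties lexicographically. Call a monomial \emph{standard} for an ideal if it is not the leading monomial of an element of that ideal. Then $h_J(\lambda)$ counts the standard monomials for $J$ of weight at most $\lambda$, and similarly for $J'$.

For an exponent vector $\sigma$, let $\sigma'=\lfloor\sigma/j\rfloor$, rounded in each coordinate. If $z^{\sigma'}$ is the leading monomial of $f\in J$, then $z^\sigma$ is the leading monomial of $z^{\sigma-j\sigma'}f^j\in J'$. So $\sigma\mapsto\sigma'$ takes the monomials counted by $h_{J'}(j\lambda)$ to monomials counted by $h_J(\lambda)$, and it is at most $j^\ell$-to-one.
\end{proof}

The next lemma says that a space of small codimension has few isolated zeros. The interpolation step in its proof is the Bezoutian argument of Scheja and Storch \cite{SS}; Chardin and Philippon \cite{CP} give related lower bounds for Hilbert functions. We write $\cO_\zeta$ for the local ring at $\zeta$, and we use the following classical fact.
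\begin{quote}
If $f_1,\dots,f_\ell$ have an isolated common zero at $\zeta$, and $f_i=\sum_jc_{ij}(z)(z_j-\zeta_j)$, then $\det(c_{ij})$ is nonzero in $\cO_\zeta/(f_1,\dots,f_\ell)$.
\end{quote}
Indeed, this determinant has local residue $1$, by the transformation law in \cite[Section 5.1]{GH}.

\begin{lemma}\label{lem:isolated}
Let $\Gamma$ be a subspace of codimension $\rho$ in $R_\lambda$, let $J$ be the ideal that it generates, and let $T$ be the set of isolated points of $Z(\Gamma)$. Then
\[\sum_{\zeta\in T}\dim\cO_\zeta/J\cO_\zeta\le\ell^\ell\rho.\]
\end{lemma}
\begin{proof}
Assume that $T$ is not empty. An irreducible variety of positive dimension that meets $T$ is not contained in $Z(\Gamma)$. So if we choose $f_1,\dots,f_\ell\in\Gamma$ generically, each choice lowers the dimension at the points of $T$, and these points are isolated in $Z(f_1,\dots,f_\ell)$. The algebra
\[A=\prod_{\zeta\in T}\cO_\zeta/(f_1,\dots,f_\ell)\]
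is a finite-dimensional quotient of $R$. We claim that $R_{\ell\lambda}$ already maps onto it.

Replacing one variable at a time, write
\[f_i(z)-f_i(z')=\sum_jc_{ij}(z,z')(z_j-z_j'),\]
where $c_{ij}$ has weight at most $\lambda$ in $z$. Let $\Delta(z,z')=\det(c_{ij})$. Applying a linear functional on $A$ to the variables $z'$ in $\Delta$ defines a map $\phi:A^*\to A$, whose image lies in the image of $R_{\ell\lambda}$. By Cramer's rule, $(z_j-z_j')\Delta=0$ in $A\otimes A$ for all $j$, so $\phi$ is a homomorphism of $A$-modules.

If the kernel of $\phi$ were nonzero, it would contain a common eigenvector of the commuting operators $z_1,\dots,z_\ell$. Such an eigenvector is a multiple of evaluation at some $\zeta\in T$. But $\phi$ sends this evaluation to $\Delta(z,\zeta)$, which is nonzero in $A$ by the fact above. Hence $\phi$ is injective, and therefore surjective, which proves the claim.

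It follows that $R_{\ell\lambda}$ maps onto $\prod_{\zeta\in T}\cO_\zeta/J\cO_\zeta$. The sum in the lemma is thus at most $h_J(\ell\lambda)$, and Lemma \ref{lem:monomial} with $J'=J$ gives $h_J(\ell\lambda)\le\ell^\ell h_J(\lambda)\le\ell^\ell\rho$.
\end{proof}

\subsection{Components of high multiplicity}

We now pass to components of any dimension. A component counts for more when the derivatives in $x$ also vanish on it. The following lemma allows $E=0$.

\begin{lemma}\label{lem:components}
Let $a,b,k$ be positive integers. In $R=\C[x,y]$, give the $x$-variables weight $1/a$ and the $y$-variables weight $1/b$. Let $\Gamma$ be a subspace of codimension $\rho$ in $R_2$. Let $\cZ$ be a set of irreducible components of $Z(\Gamma)$, on each of which $\partial_x^\sigma S$ vanishes for all $S\in\Gamma$ and all $|\sigma|<k$. Then
\[\sum_{Z\in\cZ}k^{D-\dim Z+\dim\pi(Z)}\deg_{a,b}Z\lesssim\rho.\]
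\end{lemma}
\begin{proof}
We may assume that all $Z\in\cZ$ have the same dimension $e$. By generic smoothness, each $Z$ has a dense open set of points $\zeta$ such that $\zeta$ is a smooth point of $Z$, lies on no other component of $Z(\Gamma)$, and the projection $T_\zeta Z\to\C^E$ has rank $\dim\pi(Z)$.

Take generic polynomials $g=(g_1,\dots,g_e)$ of bidegree at most $(a,b)$. They lie in $R_2$, and they cut each $Z$ transversally in $\deg_{a,b}Z$ points of its open set. These points are isolated zeros of the space spanned by $\Gamma$ and $g$, which has codimension at most $\rho$. By Lemma \ref{lem:isolated}, it suffices to show at each such point $\zeta\in Z$ that
\[\dim\cO_\zeta/(\Gamma,g)\ge k^c/c!,\qquad\text{where }c=D-e+\dim\pi(Z).\]

The intersection of $T_\zeta Z$ with $\C^D\times\{0\}$ has dimension $D-c$. Let $U$ be a complement to it in $\C^D\times\{0\}$, so that $\dim U=c$ and $U\cap T_\zeta Z=0$. By transversality and the implicit function theorem, there is a holomorphic map $\psi$ from a neighborhood of $0$ in $U$ to $Z$, with $\psi(0)=\zeta$, such that $\Phi(\tau)=\psi(\tau)+\tau$ satisfies $g\circ\Phi=0$. The derivative of $\psi$ at $0$ takes values in $T_\zeta Z$, so $\Phi$ is an immersion at $0$.

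For $S\in\Gamma$, Taylor expansion in $x$ around the point $\psi(\tau)\in Z$ gives $S(\Phi(\tau))=O(|\tau|^k)$. Composition with $\Phi$ therefore maps $\cO_\zeta/(\Gamma,g)$ onto $\C[[\tau_1,\dots,\tau_c]]/(\tau_1,\dots,\tau_c)^k$. This ring has dimension $\binom{k-1+c}{c}\ge k^c/c!$.
\end{proof}

\begin{corollary}\label{cor:cover}
Every finite $T\subset\C^D$ lies in a variety $V$ with $\deg_aV\lesssim h_T(a)$.
\end{corollary}
\begin{proof}
Let $\Gamma$ consist of the polynomials of degree at most $2a$ that vanish on $T$. Its codimension is $h_T(2a)\le2^Dh_T(a)$, by Lemma \ref{lem:monomial}. Apply Lemma \ref{lem:components} with $E=0$ and $k=1$, and take $V=Z(\Gamma)$.
\end{proof}

\section{Incidences at a single scale}\label{sec:scale}

Let $X$ have type $(d_1,d_2)$, and put $u=d_1^D$ and $w=d_2^E$. An \emph{incidence} is an element of $X\cap(P\times Q)$. Call an irreducible $V\subset\C^D$ \emph{heavy} if $|P\cap V|>d_1$, and an irreducible $Y\subset\C^E$ \emph{heavy} if $|Q\cap Y|>d_2$. Heavy varieties have positive dimension. Throughout this section we assume that
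\begin{equation}\label{eq:star}
X\text{ contains no product }V\times Y\text{ of two heavy varieties.}\tag{$*$}
\end{equation}
This follows from either hypothesis of Theorem \ref{thm:general}, and it remains true when points are removed from $P$ or $Q$.

\subsection{Sparse sets}

\begin{definition}
Let $k,a$ be positive integers. A finite set $T$ in $\C^D$ or $\C^E$ is \emph{$(k,a)$-sparse} if $|T\cap V|\le k\deg_aV$ for every irreducible variety $V$, and hence for every variety $V$.
\end{definition}

Sparseness is preserved when we pass to a subset or increase $a$.

\begin{lemma}\label{lem:heavy}
If $Y\subset\C^E$ is heavy, then $P_Y=\{p\in P:Y\subset X_p\}$ is $(1,d_1)$-sparse. In particular, $|P_Y|\le u$. Symmetrically, a heavy $V\subset\C^D$ lies in $X^q$ for at most $w$ points $q\in Q$.
\end{lemma}
\begin{proof}
The variety $W=\bigcap_{y\in Y}X^y$ is defined by polynomials of degree at most $d_1$. Let $V\subset\C^D$ be irreducible. By \eqref{eq:star}, no component $V'$ of $V\cap W$ is heavy, so $|P\cap V'|\le\deg_{d_1}V'$ whether or not $V'$ is a point. Summing over the components and using (D2) gives $|P_Y\cap V|\le\deg_{d_1}V$. For the bound on $|P_Y|$, take $V=\C^D$.
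\end{proof}

Next we bound the fibers of a variety over a sparse set. We use the matroid partition theorem \cite{Ed}: a finite family of vectors can be split into $K$ linearly independent families if every subfamily has size at most $K$ times its rank. Nagel and Trok \cite{NT} applied this theorem to interpolation at multiple points.

\begin{lemma}\label{lem:fibers}
If $T\subset\C^D$ is $(k,a)$-sparse and $Z\subset\C^D\times\C^E$ is irreducible, then for every $b$,
\[\sum_{p\in T}\deg_bZ_p\lesssim k\deg_{a,b}Z.\]
\end{lemma}
\begin{proof}
By Corollary \ref{cor:cover}, every $T'\subset T$ satisfies $|T'|\lesssim k\,h_{T'}(a)$. Apply the partition theorem to the evaluation functionals on polynomials of degree at most $a$. It splits $T$ into $O_D(k)$ sets $T'$ with $h_{T'}(a)=|T'|$.

Each such $T'$ is defined by polynomials of degree at most $a+1\le2a$. To see this, choose for each $p\in T'$ a polynomial $f_p$ of degree at most $a$ that equals $1$ at $p$ and $0$ on the rest of $T'$. Then $T'$ is the common zero set of $1-\sum_pf_p$ and the products $(x_i-p_i)f_p$.

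The variety $Z\cap(T'\times\C^E)$ is the disjoint union of the varieties $\{p\}\times Z_p$ with $p\in T'$. So (D1) and (D2) give
\[\sum_{p\in T'}\deg_bZ_p\le\deg_{2a,2b}\big(Z\cap(T'\times\C^E)\big)\le2^N\deg_{a,b}Z.\]
Summing over the sets $T'$ finishes the proof.
\end{proof}

\subsection{The main estimate}

For $T\subset\C^E$, let $\cl_b(T)$ be the common zero set of the polynomials of degree at most $b$ that vanish on $T$. For a positive integer $k$, put
\[b_k=2(N+1)kd_2.\]
An incidence $(p,q)$ is \emph{$k$-isolated} if $q$ is an isolated point of $\cl_{b_k}(Q\cap X_p)$. Since this variety shrinks as $k$ grows, a $k$-isolated incidence is $k'$-isolated for all $k'\ge k$. Moreover, for each $p\in P$,
\begin{equation}\label{eq:isolated}
\{q:(p,q)\text{ is $k$-isolated}\}\ \text{ is $(1,b_k)$-sparse.}
\end{equation}
This follows from (D2), because the points of this set on a variety $Y$ are components of $Y\cap\cl_{b_k}(Q\cap X_p)$.

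The following proposition, which is the heart of the proof, counts incidences that are not isolated.

\begin{proposition}\label{prop:main}
Let $k\ge1$ and $a\ge d_1$ be integers, and let $T\subset P$ be $(k,a)$-sparse. Let $\Sigma\subset X\cap(T\times Q)$ contain no $k$-isolated incidence, and suppose that $\Sigma_p$ is $(1,b_{2k})$-sparse for every $p\in T$. Then
\[|\Sigma|\lesssim H,\qquad\text{where }H=\sum_{q\in Q}h_{T\cap X^q}(a).\]
\end{proposition}
\begin{proof}
Put $L=(N+1)k$. Give the $x$-variables weight $1/(La)$ and the $y$-variables weight $1/(Ld_2)$. The polynomials in $R_2$ then have bidegree at most $(2La,b_k)$. For $1\le i\le N+1$, let $\Gamma_i$ be the space of all $S\in R_2$ such that
\[\partial_x^\sigma S(p,q)=0\qquad\text{for all }(p,q)\in X\cap(T\times Q)\text{ and all }|\sigma|<ik.\]

\emph{Step 1: The codimension of $\Gamma_i$ is $\lesssim k^DH$.}
For $q\in Q$, let $J_q\subset\C[x]$ be the ideal of $T\cap X^q$, and let $J_q'$ be the ideal of polynomials that vanish to order at least $ik$ at each point of $T\cap X^q$. A polynomial $S\in R_2$ lies in $\Gamma_i$ exactly when $S(\cdot,q)\in J_q'$ for all $q$. We have $f^{2L}\in J_q'$ for every $f\in J_q$. By Lemma \ref{lem:monomial}, with all weights equal to one, the codimension is at most
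\[\sum_{q\in Q}h_{J_q'}(2La)\le(2L)^DH.\]

\emph{Step 2: Covering $\Sigma$ by components of high multiplicity.}
Let $B_i=Z(\Gamma_i)$. If $F$ vanishes on $X$ and has bidegree at most $(d_1,d_2)$, then $F^L\in\Gamma_{N+1}$; here we use $a\ge d_1$. Hence
\[B_1\subset B_2\subset\dots\subset B_{N+1}\subset X.\]
For $1\le i\le N$, let $\cZ_i$ be the set of irreducible varieties $Z$ that are components of both $B_i$ and $B_{i+1}$ and have $\dim\pi(Z)\ge1$.

Let $(p,q)\in\Sigma$. This incidence is not $k$-isolated, so $q$ lies on an irreducible variety $W\subset\cl_{b_k}(Q\cap X_p)$ of positive dimension. For $S\in\Gamma_1$, the polynomial $S(p,\cdot)$ has degree at most $b_k$ and vanishes on $Q\cap X_p$, so it vanishes on $W$. Thus $\{p\}\times W\subset B_1$, and we can choose components $Z_i$ of $B_i$ with
\[\{p\}\times W\subset Z_1\subset Z_2\subset\dots\subset Z_{N+1}.\]
Their dimensions lie between $1$ and $N$, so $Z_i=Z_{i+1}$ for some $i$. Therefore the members of $\cZ_1\cup\dots\cup\cZ_N$ cover $\Sigma$.

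If $S\in\Gamma_{i+1}$ and $|\sigma|<k$, then $\partial_x^\sigma S$ lies in $\Gamma_i$, and so it vanishes on every $Z\in\cZ_i$. We may thus apply Lemma \ref{lem:components} to $\Gamma_{i+1}$, with $(La,Ld_2)$ in place of $(a,b)$. By (D1) we have $\deg_{La,Ld_2}Z\ge k^{\dim Z}\deg_{a,d_2}Z$. Using Step 1 and canceling $k^D$, we obtain
\begin{equation}\label{eq:budget}
\sum_{Z\in\cZ_i}k^{\dim\pi(Z)}\deg_{a,d_2}Z\lesssim H.
\end{equation}

\emph{Step 3: Counting $\Sigma$ on one component.}
Fix $Z\in\cZ_i$. Put $Y=\pi(Z)$, which is irreducible, and let $e=\dim Y\ge1$. By \eqref{eq:budget}, it remains to show that
\begin{equation}\label{eq:one}
|\Sigma\cap Z|=\sum_{p\in T}|\Sigma_p\cap Z_p|\lesssim k^e\deg_{a,d_2}Z.
\end{equation}
We have $Z_p\subset Y$, and the sparseness of $\Sigma_p$ gives $|\Sigma_p\cap Z_p|\le\deg_{b_{2k}}Z_p$. There are three kinds of points $p\in T$.
\begin{itemize}
\item If $Z_p\ne Y$, then $\dim Z_p\le e-1$, so $|\Sigma_p\cap Z_p|\lesssim k^{e-1}\deg_{d_2}Z_p$.
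\item If $Z_p=Y$ and $Y$ is not heavy, then $|\Sigma_p\cap Z_p|\le d_2\le k^{e-1}\deg_{d_2}Z_p$.
\item If $Z_p=Y$ and $Y$ is heavy, then $|\Sigma_p\cap Z_p|\lesssim k^e\deg_{d_2}Z_p$, and $p\in P_Y$ because $Z\subset X$.
\end{itemize}
The points of the first two kinds form a $(k,a)$-sparse set, so by Lemma \ref{lem:fibers} they contribute $\lesssim k^{e-1}\cdot k\deg_{a,d_2}Z$. The points of the third kind form a $(1,a)$-sparse set, by Lemma \ref{lem:heavy}, so by Lemma \ref{lem:fibers} they contribute $\lesssim k^e\deg_{a,d_2}Z$. This proves \eqref{eq:one}.
\end{proof}

\section{Summing over the scales}\label{sec:proofs}

All three theorems follow from one statement, in which the exponents are determined by the dimensions of the fibers.

\begin{theorem}\label{thm:fibers}
Let $X$ have type $(d_1,d_2)$, and let $P,Q$ be sets of sizes $m,n$ that satisfy \eqref{eq:star}. Let $2\le r\le D$ and $2\le s\le E$ be integers such that $\dim X^q<r$ for all $q\in Q$ and $\dim X_p<s$ for all $p\in P$. Put $\mu=m/u$ and $\nu=n/w$. Then
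\[|X\cap(P\times Q)|\lesssim uw\Big(\mu^{\frac{s(r-1)}{rs-1}}\nu^{\frac{r(s-1)}{rs-1}}+\mu+\nu\Big).\]
\end{theorem}

We first prove two lemmas under these hypotheses. The first splits $P$ into sets to which Proposition \ref{prop:main} applies. As in \cite{Wa,TY}, points that concentrate on a variety of low degree are treated inside that variety.

\begin{lemma}\label{lem:partition}
For every integer $k$ with $1\le k\le\mu$, there are an integer $a\ge d_1$ and a partition of $P$ into $(k,a)$-sparse sets $T$ such that
\[\sum_T\sum_{q\in Q}h_{T\cap X^q}(a)\lesssim un(\mu/k)^{1-1/r}+wm/k.\]
\end{lemma}
\begin{proof}
Let $t=\lceil(\mu/k)^{1/r}\rceil$ and $a=td_1$. We remove sets from $P$ until the remaining set $P'$ is $(k,a)$-sparse. At each step, among the irreducible $W$ with $|P'\cap W|>k\deg_aW$, we choose one for which $\deg_aW$ is smallest. We then remove a set $T\subset P'\cap W$ of size exactly $k\deg_aW$. This set is $(k,a)$-sparse, since an irreducible $V$ with $|T\cap V|>k\deg_aV$ would have $\deg_aV<\deg_aW$, contradicting the choice of $W$.

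The variety $W$ is not a point, so $|P\cap W|>\deg_aW\ge d_1$, and $W$ is heavy. By Lemma \ref{lem:heavy}, at most $w$ points $q\in Q$ have $W\subset X^q$. For these points, (D4) gives
\[h_{T\cap X^q}(a)\lesssim\deg_aW=|T|/k.\]
For any other $q$, some polynomial of degree at most $d_1$ vanishes on $X^q$ but not on $W$. Then (D3) and (D4) give $h_{T\cap X^q}(a)\lesssim|T|/(kt)$. Altogether, the removed sets contribute $\lesssim wm/k+mn/(kt)$.

For the final set $P'$, we use (D4), the bound $\dim X^q\le r-1$, and (D2) to get
\[h_{P'\cap X^q}(a)\lesssim\deg_aX^q\le t^{r-1}\deg_{d_1}X^q\le t^{r-1}u.\]
By the choice of $t$, both $mn/(kt)$ and $t^{r-1}un$ are $\lesssim un(\mu/k)^{1-1/r}$.
\end{proof}

The second lemma shows that the scales can be cut off at $k\approx\mu$.

\begin{lemma}\label{lem:rich}
Suppose that $Q$ is not empty and $|P\cap X^q|\ge2u$ for all $q\in Q$. Then $Q$ is $(1,b)$-sparse for every integer $b\ge\mu d_2$.
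\end{lemma}
\begin{proof}
Note that $\mu\ge2$, so $b\ge d_2$. We prove $|Q\cap Y|\le\deg_bY$ for irreducible $Y$ by induction on $\dim Y$. This is clear if $Y$ is not heavy, and in particular if $Y$ is a point.

Let $Y$ be heavy. By Lemma \ref{lem:heavy}, every $q\in Q\cap Y$ lies in $X_p$ for at least $u$ points $p\in P\setminus P_Y$. For each such $p$, some polynomial of degree at most $d_2$ vanishes on $X_p$ but not on $Y$. So induction and (D3) give $|Q\cap Y\cap X_p|\le(d_2/b)\deg_bY$. Counting the pairs $(p,q)$ in two ways yields
\[u|Q\cap Y|\le m(d_2/b)\deg_bY\le u\deg_bY.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
The points $q\in Q$ with $|P\cap X^q|<2u$ account for at most $2un$ incidences. We delete them, keeping $n$ as an upper bound for $|Q|$. If any point remains, then $\mu\ge2$.

Fix an integer $k_0$ with $1\le k_0\le\mu$. By \eqref{eq:isolated} and (D2), the number of $k_0$-isolated incidences at a point $p$ is at most
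\[\deg_{b_{k_0}}X_p\lesssim k_0^{s-1}\deg_{d_2}X_p\le k_0^{s-1}w.\]

Let $k_j=2^jk_0$, and let $j^*$ be the largest index with $k_{j^*}\le\mu$. For $0\le j<j^*$, let $\Sigma^j$ be the set of incidences that are $k_{j+1}$-isolated but not $k_j$-isolated. Let $\Sigma^{j^*}$ be the set of incidences that are not $k_{j^*}$-isolated. These sets contain all the incidences not yet counted.

Each fiber $\Sigma^j_p$ is $(1,b_{2k_j})$-sparse. For $j<j^*$ this is \eqref{eq:isolated}, and for $j=j^*$ it follows from Lemma \ref{lem:rich}, since $2k_{j^*}>\mu$. Take the partition of Lemma \ref{lem:partition} with $k=k_j$, and apply Proposition \ref{prop:main} to $\Sigma^j\cap(T\times Q)$ for each part $T$. This gives
\[|\Sigma^j|\lesssim un(\mu/k_j)^{1-1/r}+wm/k_j.\]
Since $r\ge2$, both terms decrease geometrically in $j$. Adding all the contributions, including those of the deleted points, we obtain
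\begin{equation}\label{eq:final}
|X\cap(P\times Q)|\lesssim uw\Big(\nu(\mu/k_0)^{1-1/r}+\mu k_0^{s-1}\Big).
\end{equation}

It remains to choose $k_0$. Let $\kappa=(\nu^r/\mu)^{1/(rs-1)}$.
\begin{itemize}
\item If $1\le\kappa\le\mu$, take $k_0=\lfloor\kappa\rfloor$. Both terms in the parentheses in \eqref{eq:final} are then $\lesssim\mu^{\frac{s(r-1)}{rs-1}}\nu^{\frac{r(s-1)}{rs-1}}$.
\item If $\kappa<1$, then $\nu<\mu^{1/r}$, and $k_0=1$ makes both terms at most $\mu$.
\item If $\kappa>\mu$, then $\nu>\mu^s$, and $k_0=\lfloor\mu\rfloor$ makes both terms $\lesssim\nu$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plane} and \ref{thm:general}]
Condition \eqref{eq:star} holds. If $|P|\le d_1$ or $|Q|\le d_2$, the trivial bound suffices. Otherwise $\C^D$ and $\C^E$ are heavy. By Lemma \ref{lem:heavy}, at most $u$ points $p\in P$ have $X_p=\C^E$, and at most $w$ points $q\in Q$ have $X^q=\C^D$. These points account for at most $u|Q|+w|P|$ incidences. After deleting them, we apply Theorem \ref{thm:fibers} with $r=D$ and $s=E$, which gives Theorem \ref{thm:general}. For $D=E=2$ we have $\alpha=\beta=2/3$ and $(uw)^{1/3}=(d_1d_2)^{2/3}$, which gives Theorem \ref{thm:plane}.
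\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
We use induction on $e=\dim X$, the case $e=0$ being trivial. We may assume that $X$ is irreducible. Let $e_1$ and $e_2$ be the dimensions of the closures of its projections to $\C^D$ and $\C^E$. If $e=e_1+e_2$, then $X$ is the product of these closures. One of them must then be a point, and there are at most $n$ incidences.

Otherwise $e<e_1+e_2$. The generic nonempty fibers $X^y$ and $X_x$ have dimensions $f=e-e_2$ and $g=e-e_1$, and
\[f\le D-1,\qquad g\le E-1,\qquad f+g\le e-1\le\delta-1.\]
By the theorem on the dimension of fibers, the set of $y$ with $\dim X^y>f$ is not dense in $\pi(X)$. By quantifier elimination \cite{He}, its closure has degree $O_{D,E,d}(1)$. The same applies to the set of $x$ with $\dim X_x>g$. The incidences over these two sets therefore lie in a proper subvariety of $X$ of degree $O_{D,E,d}(1)$, and we bound them by induction.

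We may now assume that $\dim X^q\le f$ for all $q\in Q$ and $\dim X_p\le g$ for all $p\in P$. If $f=0$ or $g=0$, then (D2) gives $O_{D,E,d}(n)$ incidences. Otherwise Theorem \ref{thm:fibers}, with $r=f+1$ and $s=g+1$, gives the exponent
\[2-\frac{r+s-2}{rs-1}=2-\Big(1+\frac{fg}{f+g}\Big)^{-1}.\]
This increases with $f$ and $g$. Subject to $f+g\le\delta-1$, it is largest when $f+g=\delta-1$ and $|f-g|\le1$, and there it equals $\gamma(\delta)$.
\end{proof}

\section{Repeated and distinct values of polynomials}\label{sec:values}

The bounds on repeated and distinct values in \cite[Corollaries 5.1 and 5.2]{MPVZ} now extend to every dimension, with explicit dependence on the degree.

\begin{corollary}\label{cor:values}
Let $D\ge2$, let $F$ be a polynomial of degree $d\ge1$ on $\C^D\times\C^D$, and let $P\subset\C^D$ have size $n$.
\begin{itemize}
\item[(a)] If $Z(F-c)$ is not Cartesian, then $F$ takes the value $c$ at $O_D\big((dn)^{2D/(D+1)}\big)$ points of $P\times P$.
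\item[(b)] If there is no $c\in\C$ for which $Z(F-c)$ is Cartesian, then $|F(P\times P)|=\Omega_D\big((n/d^D)^{2/(D+1)}\big)$.
\end{itemize}
\end{corollary}
\begin{proof}
For $n\le d^D$, the bound in (a) follows from the trivial bound $n^2$. For $n\ge d^D$, apply Theorem \ref{thm:general} with $d_1=d_2=d$. Its first term is $(dn)^{2D/(D+1)}$, which is at least $d^Dn$. For (b), divide $n^2$ by the bound in (a).
\end{proof}

For $D=2$ and $2\le d\le\sqrt n$, part (a) is tight. Indeed, we can use the construction in Section \ref{sec:intro} with $d_1=\lfloor d/2\rfloor$ and $d_2=\lceil d/2\rceil$, and take the union of the two point sets.

\section{Discussion}\label{sec:discussion}

\paragraph{Tightness.}
Theorem \ref{thm:plane} is optimal over all varieties of a given type, but particular varieties may admit better bounds. For example, a power saving for unit distances in $\R^2$ has been announced in \cite{OAI}. We do not claim that the exponents in Theorem \ref{thm:general} are optimal when $D$ or $E$ exceeds two. For real plane curves from a family with at least three parameters, Sharir and Zahl \cite{SZ} obtain better bounds by cutting the curves into pseudo-segments.

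\begin{question}
Does the bound of Sharir and Zahl hold for complex curves?
\end{question}

\paragraph{About the characteristic.}
The results of \cite{Lw,MX,Le} also hold in characteristic $\ell>0$, with an additional term $|P||Q|/\ell$. Our proof does not cover this case, because the projection $Z\to\pi(Z)$ in Lemma \ref{lem:components} can then be inseparable.

\begin{question}
Does Theorem \ref{thm:general} hold in characteristic $\ell$, with an additional term $O_{D,E,d_1,d_2}(|P||Q|/\ell)$?
\end{question}

\paragraph{Related results.}
For two factors, the main theorem in the arXiv version of \cite{DEMT} asserts that a non-Cartesian hypersurface of degree $d\ge2$ satisfies the bound
\[O_{D,E,d,\eps}\big(|P|^{\frac D{D+1}+\eps}|Q|^{\frac E{E+1}+\eps}+|P|+|Q|\big).\]
For $D\ne E$ and some unbalanced sizes, this would be smaller than the bound in Theorem \ref{thm:general}. However, it fails for $(D,E)=(2,3)$, as a version of Elekes's construction \cite{El} shows. Write $[j]=\{1,\dots,j\}$, and take
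\[F=y_1x_1^2+y_2x_1+y_3-x_2,\qquad P=[\lambda]\times[3\lambda^6],\qquad Q=[\lambda^4]\times[\lambda^5]\times[\lambda^6].\]
Two of these parabolas share at most two points, so $Z(F)$ is not Cartesian. There are $\lambda|Q|=\lambda^{16}$ incidences, while $|P|^{2/3}|Q|^{3/4}+|P|+|Q|=O(\lambda^{16-1/12})$.

The theorem of \cite{SSZ} assumes a combinatorial bound on the degrees of freedom of the curves, rather than a bound on the number of parameters. Our method does not remove the $\eps$ from that theorem in general.

\paragraph{Possible extensions.}
Theorem \ref{thm:dimension} addresses the question in \cite[Section 6]{MPVZ} about varieties of intermediate dimension. The linear bound suggested there for $\dim X=D=E$ does not persist for $D=3$, since the point-line threefold embeds in $\C^3\times\C^3$. It would be interesting to know whether $\gamma(4)=7/5$ is optimal, and whether Proposition \ref{prop:main} has an analogue for products of three or more sets.

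\begin{thebibliography}{99}\small

\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999), 471--481.

\bibitem{DEMT} M. L. Do\u{g}an, A. A. Erg\"ur, J. D. Mundo, and E. Tsigaridas, \emph{The multivariate Schwartz-Zippel lemma}, arXiv:1910.01095.

\bibitem{Ed} J. Edmonds, \emph{Minimum partition of a matroid into independent subsets}, J. Res. Nat. Bur. Standards 69B (1965), 67--72.

\bibitem{El} G. Elekes, \emph{Sums versus products in number theory, algebra and Erd\H os geometry}, in: Paul Erd\H os and his Mathematics II, Bolyai Soc. Math. Stud. 11 (2002), 241--290.

\bibitem{Fa} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.

\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk, and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. 19 (2017), 1785--1810.

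\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Ha} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{He} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{Le} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

\bibitem{Lw} M. Lewko, \emph{A Szemer\'edi-Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi-Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{MPVZ} H. Nassajian Mojarrad, T. Pham, C. Valculescu, and F. de Zeeuw, \emph{Schwartz-Zippel bounds for two-dimensional products}, Discrete Analysis 2017:20.

\bibitem{NT} U. Nagel and B. Trok, \emph{Segre's regularity bound for fat point schemes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020), 217--237.

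\bibitem{OAI} OpenAI, \emph{A power saving for planar unit distances}, preprint (2026), github.com/openai/math.

\bibitem{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

\bibitem{SZ} M. Sharir and J. Zahl, \emph{Cutting algebraic curves into pseudo-segments and applications}, J. Combin. Theory Ser. A 150 (2017), 1--35.

\bibitem{SSZ} A. Sheffer, E. Szab\'o, and J. Zahl, \emph{Point-curve incidences in the complex plane}, Combinatorica 38 (2018), 487--499.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem{TY} J. Tidor and H.-H. H. Yu, \emph{Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results}, arXiv:2407.20221.

\bibitem{Wa} M. N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. 222 (2020), 469--512.

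\bibitem{Yu} H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi-Trotter theorem}, arXiv:2610.10649.

\end{thebibliography}
\end{document}
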